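\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Algs}[1]{#1\text{-}\mathcal{A}\mathit{lg}_s}
\newcommand{\PsAlg}[1]{\mathcal{P}\mathit{s}\text{-}#1\text{-}\mathcal{A}\mathit{lg}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bI}{\mathbb{I}}
\DeclareMathOperator*{\colim}{colim}

\title{Strictification of pseudoalgebras already fails over $\Cat$}
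\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a finitary cartesian 2-monad on $\Cat$ with a pseudoalgebra that is not equivalent to any strict algebra.
  Shulman had found a finitary 2-monad with such a pseudoalgebra on a 2-category of enriched 2-graphs.
  We then determine exactly which locally presentable 2-categories carry a counterexample.
  In particular, every locally finitely presentable 2-category containing a 1-cell with a nontrivial automorphism carries a finitary one.
  Finally, we characterize the classes of pseudoalgebras for a finitary 2-monad on $\Cat$ which become the class of strictifiable ones when the 2-monad is replaced by a pointwise equivalent one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A strictification theorem says that a structure whose laws hold up to coherent isomorphism can be replaced by an equivalent structure whose laws hold exactly.
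The model is Mac Lane's theorem on monoidal categories, and the theory of 2-monads~\cite{BKP} gives a uniform way of asking for others.
A 2-monad $T$ has both strict algebras and pseudoalgebras.
We call a pseudoalgebra \emph{strictifiable} if it is equivalent, as a pseudoalgebra, to a strict one, and we say that $T$ \emph{satisfies strictification} if all its pseudoalgebras are strictifiable.

Power~\cite{Power} gave a sufficient condition for this, which on $\Cat$ asks that $T$ preserve bijective-on-objects functors.
Lack~\cite{LackCodescent} refined it, and showed that preservation of suitable codescent objects also suffices.
The early counterexamples, such as~\cite[Example~3.1]{LackCodescent}, needed badly behaved base 2-categories; see the discussion in~\cite[\S4]{Companion}.
Shulman~\cite{Shulman} then showed that strictification fails for a finitary 2-monad on a locally finitely presentable 2-category, namely the 2-monad for strict 3-categories on $\Cat$-enriched 2-graphs.
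His argument uses the fact that equivalences in that base are bijective on 0-cells and 1-cells.
It leaves open the case of $\Cat$ itself, where the classical examples live, and we have found no treatment of that case in the literature.

Our first purpose is to settle it.
Let $G$ be the group of order two, regarded as a category with one object.
Then
\[ T_1X = X^G + G \qquad\text{and}\qquad T_2X = \Big(\sum_{n\ge 0} X^{G^n}\Big) + G \]
are finitary 2-monads on $\Cat$, the second is cartesian, and each has a non-strictifiable pseudoalgebra with one object and two morphisms (Theorem~\ref{thm:cat}).

Our second purpose is to find the exact extent of the failure.
Let $A$ be an object of a locally $\kappa$-presentable 2-category.
There are two trivial reasons why every pseudoalgebra structure on $A$, for every 2-monad, might be strictifiable.
One is that $A$ is equivalent to an object into which all invertible 2-cells are identities.
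The other is that every retraction onto $A$ is an equivalence.
We prove that if neither applies, then $A$ carries a non-strictifiable pseudoalgebra structure for a 2-monad preserving $\kappa$-filtered colimits (Theorem~\ref{thm:base}).
This classifies the locally presentable bases over which strictification always holds, and it rules out every base in which some 1-cell has a nontrivial automorphism.

We can also fix the pseudoalgebras and ask which of them can be the strictifiable ones.
Pointwise equivalent 2-monads have the same pseudoalgebras, but they need not have the same strict algebras, even up to equivalence.
For finitary 2-monads on $\Cat$, we show that the classes which occur are precisely those containing the free algebras and closed under reduced products and under passing to the domain of a pseudomorphism that is faithful on isomorphisms (Theorem~\ref{thm:classes}).
For instance, there is a finitary 2-monad whose pseudoalgebras are monoidal categories, but for which the cartesian monoidal category of finite sets is not strictifiable.

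\begin{rmk}
  One mechanism underlies all of these examples.
  An operation is given prescribed values on two families of arguments.
  In free algebras the families meet only harmlessly, so the axioms of a pseudoalgebra do not relate the two prescriptions.
  In other algebras they may collide.
  A pseudoalgebra then has two unrelated constraint isomorphisms with the same source and target, whereas in a strict algebra both must be identities.
\end{rmk}

In \S\ref{sec:2monads} we fix notation and collect the standard results that we need.
The examples on $\Cat$ are checked by hand in \S\ref{sec:cat}.
In \S\ref{sec:implications} we develop the general construction, which imposes conditional equations on the strict algebras of a 2-monad without changing its pseudoalgebras.
We use it in \S\ref{sec:bases} to classify the bases, and in \S\ref{sec:classes} to classify the classes of strictifiable pseudoalgebras.

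\section{Pseudoalgebras and presentations}
\label{sec:2monads}

All our 2-monads, and all morphisms between them, are strict.
Juxtaposition and $\circ$ denote horizontal composition, and a dot denotes vertical composition.
A 2-cell \textbf{into} $A$ is a 2-cell between 1-cells with codomain $A$.
Monoids are regarded as one-object categories, and we assume the axiom of choice.

Let $(T,\mu,\eta)$ be a 2-monad on $\cK$.
A \textbf{pseudo $T$-algebra} is an object $A$ with a 1-cell $a\colon TA\to A$ and invertible 2-cells $\Phi\colon a\circ Ta\cong a\mu_A$ and $\Phi_0\colon 1\cong a\eta_A$ such that
\begin{gather}
  \Phi\mu_{TA}\cdot \Phi T^2a = \Phi T\mu_A\cdot aT\Phi, \label{eq:assoc}\\
  \Phi\eta_{TA}\cdot\Phi_0a = 1_a = \Phi T\eta_A\cdot aT\Phi_0. \label{eq:unit}
\end{gather}
A \textbf{pseudomorphism} to $(B,b,\Psi,\Psi_0)$ is a 1-cell $f\colon A\to B$ with an invertible 2-cell $\bar f\colon b\circ Tf\cong fa$ such that
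\begin{equation}\label{eq:mor}
  \bar f\mu_A\cdot\Psi T^2f = f\Phi\cdot\bar f Ta\cdot bT\bar f,
  \qquad
  \bar f\eta_A\cdot\Psi_0f = f\Phi_0 .
\end{equation}
A \textbf{$T$-transformation} is a 2-cell $\sigma\colon f\Rightarrow g$ with $\bar g\cdot bT\sigma=\sigma a\cdot\bar f$.
These form a 2-category $\PsAlg{T}$.
The \textbf{strict} algebras and morphisms are those whose constraints are identities, and they form $\Algs{T}$.

Pseudoalgebra structures can be transported along equivalences of $\cK$ and along isomorphisms of the structure map.
A pseudomorphism is an equivalence in $\PsAlg T$ as soon as it is one in $\cK$~\cite{KellyDoctrinal}.
The structure map $a\colon TA\to A$ is itself a pseudomorphism out of the free algebra, with constraint $\Phi$.

A morphism of 2-monads $k\colon S\to T$ induces a restriction 2-functor $k^*\colon\PsAlg T\to\PsAlg S$, which preserves strictness and leaves underlying objects, 1-cells and 2-cells unchanged.
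We call $k$ a \textbf{pointwise equivalence} if every $k_X$ is an equivalence.
The following is well known.

\begin{lem}\label{lem:restrict}
  If $k$ is a pointwise equivalence, then $k^*$ is a 2-equivalence.
\end{lem}
\begin{proof}
  The 1-cells $S^nA\to T^nA$ induced by $k$ are equivalences, so precomposition with them is fully faithful.
  Hence $\bar f\mapsto\bar fk_A$ is a bijection on invertible 2-cells, and each axiom for a pseudomorphism or transformation holds for $T$ just when it holds for $S$.
  Thus $k^*$ is an isomorphism on hom-categories.
  Any pseudo $S$-algebra is isomorphic to one with structure map of the form $ak_A$.
  Its constraints then come from unique constraints for $a$, which satisfy the axioms for the same reason.
\end{proof}

Now let $\kappa$ be a regular cardinal and $\cK$ a locally $\kappa$-presentable 2-category, in the enriched sense (see~\cite{KellyFinite}).
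Then $\cK$ is complete and cocomplete, and each object is a $\kappa$-filtered colimit of $\kappa$-presentable ones.
The $\kappa$-presentable objects are closed under finite sums and under copowers $C\otimes-$ by finitely presentable categories $C$.
We write $\bI$ for the free-living isomorphism, and call a 2-monad \textbf{$\kappa$-ary} if it preserves $\kappa$-filtered colimits.

We use the standard theory of presentations in the following form; see~\cite{KP}, \cite[\S5]{Companion} and~\cite{LWP}.
An \textbf{operation of arity $D$} on an object $B$ is a functor $\cK(D,B)\to\cK(Z,B)$, for some fixed object $Z$.

\begin{prop}\label{prop:present}
  Let $S$ be a $\kappa$-ary 2-monad on $\cK$.
  Consider strict $S$-algebras equipped with a set of further operations, subject to a set of equations between derived operations, where all arities are $\kappa$-presentable.
  These are the strict algebras of a $\kappa$-ary 2-monad $T$.
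  The strict $T$-morphisms are the strict $S$-morphisms that commute with the new operations, and forgetting those operations is restriction along a morphism $S\to T$.
\end{prop}

Here $T$ is a colimit of $S$ and of free 2-monads on 2-functors $\cK(D,-)\otimes Z$.
These are $\kappa$-ary whatever the size of $Z$.

We also need the cofibrant replacement of~\cite{LackHomotopy}.

\begin{prop}\label{prop:flexible}
  For any finitary 2-monad $S$ on $\Cat$ there are a finitary 2-monad $S'$ and a pointwise equivalence $S'\to S$ such that every pseudo $S'$-algebra is isomorphic to a strict one.
\end{prop}

\section{Two 2-monads on $\Cat$}
\label{sec:cat}

Let $G=\{1,g\}$ be the group of order two, and let $R$ be either of the 2-monads
\[ R_1X=X^G,\qquad R_2X=\sum_{n\ge0}X^{G^n}. \]
The unit and multiplication of $R_1$ are induced by $G\to1$ and by the diagonal of $G$, as for the squaring monad of~\cite{KT}.
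The second is the free 2-monad on $X\mapsto X^G$: its unit includes the summand $n=0$, and its multiplication identifies $(X^{G^n})^{G^m}$ with $X^{G^{m+n}}$.
Since each $G^n$ is finite and connected, $R$ is finitary and preserves sums.
Evaluation at the unique object of $G^n$ makes any category $X$ into a strict $R$-algebra $\ev\colon RX\to X$.

The strict $R$-algebras equipped with a strict morphism from $(G,\ev)$ are the strict algebras of a finitary 2-monad
\[ TX=RX+G, \]
which we call $T_1$ or $T_2$ according to the choice of $R$.
Its unit comes from that of $R$.
Its multiplication
\[ T^2X=R^2X+RG+G\longrightarrow RX+G \]
is given on the three summands by $\mu^R_X$, by $\ev$, and by $1_G$.

The 2-functor $T_2$ is a sum of representables and a constant, so it preserves connected limits.
Its unit is the inclusion of a summand.
On each summand of $T_2^2X$, its multiplication is either an isomorphism onto a summand $X^{G^{m+n}}$ or a functor into $G$ that does not involve $X$.
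Since $\Cat$ is extensive, the naturality squares of the unit and multiplication are therefore pullbacks.
That is, $T_2$ is cartesian.

Let $A$ be a second copy of $G$, let $h\colon G\to A$ be the trivial homomorphism, and put
\[ a=(\ev,h)\colon RA+G\longrightarrow A. \]
Then $a\eta_A=1$.
The functors $a\circ Ta$ and $a\mu_A$ agree on the summands $R^2A$ and $G$ of $T^2A$.
On the summand $RG$ they are $\ev\circ Rh$ and $h\circ\ev$, both of which are constant.
An object of $RG$ is a homomorphism $\chi\colon G^n\to G$, and as $G$ is abelian there are no morphisms between distinct objects.
Hence
\[ \omega_\chi=\chi(g,\dots,g) \]
defines a natural isomorphism $\omega\colon\ev\circ Rh\cong h\circ\ev$.
Let $\Phi$ be $\omega$ on $RG$ and the identity on the other two summands.

\begin{lem}\label{lem:example}
  $(A,a,\Phi,1)$ is a pseudo $T$-algebra.
\end{lem}
\begin{proof}
  We have $T^3A=R^3A+R^2G+RG+G$.
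  The four 2-cells in~\eqref{eq:assoc} are identities on the first and last summands, and on the others they are as follows.
  \[
    \begin{array}{c|cccc}
      & \Phi\mu_{TA} & \Phi T^2a & \Phi T\mu_A & aT\Phi\\ \hline
      R^2G & \omega\mu^R_G & 1 & \omega R(\ev) & \ev\, R\omega\\
      RG & 1 & \omega & \omega & 1
    \end{array}
  \]
  So only $R^2G$ needs attention.
  An object of it is a homomorphism $\chi\colon G^m\times G^n\to G$, with $m=n=1$ in the case of $R_1$.
  Writing $\mathbf g=(g,\dots,g)$, the required equation at this object is
  \[ \chi(\mathbf g,\mathbf g)=\chi(\mathbf g,1)\,\chi(1,\mathbf g), \]
  which holds.
  The first half of~\eqref{eq:unit} says that $\omega$ is the identity at the trivial homomorphism $\eta^R_G(*)$.
  The second half holds because $T\eta_A$ lands in $R^2A+G$.
\end{proof}

\begin{thm}\label{thm:cat}
  Neither the finitary 2-monad $T_1$ nor the finitary cartesian 2-monad $T_2$ on $\Cat$ satisfies strictification.
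  In fact, every pseudomorphism $f$ from the pseudoalgebra of Lemma~\ref{lem:example} to a strict algebra has $f(g)=1$.
\end{thm}
\begin{proof}
  Let the strict algebra have structure map $(b,j)\colon RB+G\to B$.
  The constraint $\bar f$ consists of isomorphisms $\varphi\colon b\circ Rf\cong f\circ\ev$ and $\psi\colon j\cong fh$.
  On the summand $RG$ of $T^2A$, the first equation of~\eqref{eq:mor} reads
  \begin{equation}\label{eq:key}
    \psi\,\ev=f\omega\cdot\varphi Rh\cdot bR\psi.
  \end{equation}
  Since $fh$ sends $g$ to an identity, so does the isomorphic functor $j$.
  Thus $h$, $j$ and $\psi$ all factor through $G\to 1$, and so $\varphi Rh$ and $bR\psi$ factor through $RG\to R1$.

  Let $\chi_0,\chi_1\in G^G\subseteq RG$ be the trivial homomorphism and the identity.
  They have the same image in $R1$, and the same image under $\ev$.
  So each of $\psi\,\ev$, $\varphi Rh$ and $bR\psi$ has equal components at $\chi_0$ and $\chi_1$.
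  As these are invertible, \eqref{eq:key} gives $f(\omega_{\chi_0})=f(\omega_{\chi_1})$, that is, $1=f(g)$.
  Hence $f$ is not faithful, and cannot be an equivalence.
\end{proof}

\section{Implications and witnesses}
\label{sec:implications}

In this section $S$ is a $\kappa$-ary 2-monad on a locally $\kappa$-presentable 2-category $\cK$.
For a strict $S$-algebra $(B,b)$ and a 1-cell $u\colon D\to B$, we write $\hat u=b\circ Su\colon SD\to B$.

\begin{defn}
  An \textbf{implication} for $S$ consists of $\kappa$-presentable objects $D$ and $P$, two 1-cells $s,t\colon P\to SD$, and an invertible 2-cell $\alpha\colon x\cong y$ between 1-cells $x,y\colon Z\to SD$, where $Z$ is any object.
  A strict $S$-algebra $B$ \textbf{satisfies} it if, for all $u\colon D\to B$,
  \[ \hat us=\hat ut \quad\Longrightarrow\quad \hat u\alpha\text{ is an identity.} \]
  A \textbf{witness} for it on $B$ assigns to each $u\colon D\to B$ and $v\colon P\to B$ an invertible 2-cell $\phi(u,v)$ with domain $\hat ux$, in such a way that
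  \begin{equation}\label{eq:witness}
    \phi(u,\hat us)=1_{\hat ux}\qquad\text{and}\qquad\phi(u,\hat ut)=\hat u\alpha.
  \end{equation}
  A strict morphism $f$ \textbf{preserves witnesses} if $f\phi(u,v)=\phi(fu,fv)$ for all $u,v$.
\end{defn}

The algebras satisfying an implication need not be monadic over $\cK$.
The point of witnesses is that they turn the implication into equations.
We fix a set $\Sigma$ of implications.

\begin{lem}\label{lem:witness}
  There are a $\kappa$-ary 2-monad $T$ and a morphism $k\colon S\to T$ such that the strict $T$-algebras are the strict $S$-algebras equipped with a witness for each member of $\Sigma$, the strict $T$-morphisms are the strict $S$-morphisms preserving witnesses, and $k^*$ forgets the witnesses.
  A strict $S$-algebra underlies a strict $T$-algebra if and only if it satisfies $\Sigma$.
\end{lem}
\begin{proof}
  The domain functor $\cK(\bI\otimes Z,B)\cong\cK(Z,B)^{\bI}\to\cK(Z,B)$ is fully faithful.
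  Hence a function $\phi$ as above extends uniquely to an operation
  \[ \cK(D+P,B)\longrightarrow\cK(\bI\otimes Z,B) \]
  whose composite with the domain functor is $(u,v)\mapsto\hat ux$.
  For the same reason, the equations~\eqref{eq:witness} and the preservation condition hold as equations of functors once they hold on objects.
  So a witness is one operation subject to three equations, with arities $D+P$ and $D$, and Proposition~\ref{prop:present} applies.

  If $B$ has a witness and $\hat us=\hat ut$, then $\hat u\alpha$ is an identity by~\eqref{eq:witness}.
  Conversely, if $B$ satisfies the implication, we obtain a witness by taking $\phi(u,v)$ to be $\hat u\alpha$ when $v=\hat ut$, and the identity otherwise.
\end{proof}

We regard strict $T$-algebras as strict $S$-algebras via $k$, and write $\eta,\mu$ for the structure of $T$.
The next lemma is a version of the inserter--equifier argument familiar from~\cite{BKP}.
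Recall that $\pi\colon Q\to C$ is a \textbf{discrete isofibration} if, for each $w\colon Y\to Q$, every invertible 2-cell with domain $\pi w$ equals $\pi\beta$ for a unique invertible 2-cell $\beta$ with domain $w$.
In that case an invertible $\beta$ is an identity whenever $\pi\beta$ is.
The projections of inserters and equifiers are discrete isofibrations.

\begin{lem}\label{lem:ff}
  For any object $X$ and any strict $S$-algebra $B$, restriction along $\eta_X$ is a fully faithful functor $\Algs S(TX,B)\to\cK(X,B)$.
\end{lem}
\begin{proof}
  Suppose that $\pi\colon Q\to TX$ is a strict $S$-morphism and a discrete isofibration, and that $w\colon X\to Q$ satisfies $\pi w=\eta_X$.
  We claim that $\pi$ has a section $n$ in $\Algs S$ with $n\eta_X=w$.
  For each implication, and each $u\colon D\to Q$ and $v\colon P\to Q$, let $\phi(u,v)$ be the unique lift of $\phi(\pi u,\pi v)$ with domain $\hat ux$.
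  Uniqueness of lifts gives~\eqref{eq:witness}.
  So $Q$ is a strict $T$-algebra and $\pi$ is a strict $T$-morphism.
  Now $w$ extends to a strict $T$-morphism $n\colon TX\to Q$, and $\pi n=1$ because $\pi n\eta_X=\eta_X$.

  Let $f,g\colon TX\to B$ be strict $S$-morphisms.
  Limits in $\Algs S$ are formed as in $\cK$.
  Let $\pi\colon Q\to TX$, with $\lambda\colon f\pi\Rightarrow g\pi$, be the inserter of $f$ and $g$.
  A 2-cell $\sigma\colon f\eta_X\Rightarrow g\eta_X$ determines $w$ with $\pi w=\eta_X$ and $\lambda w=\sigma$.
  By the claim we obtain an $S$-transformation $\lambda n\colon f\Rightarrow g$ restricting to $\sigma$.
  If two $S$-transformations $f\Rightarrow g$ have the same restriction, then $\eta_X$ factors through their equifier.
  By the claim the equifier has a section, so they are equal.
\end{proof}

\begin{thm}\label{thm:construction}
  Let $k\colon S\to T$ be as in Lemma~\ref{lem:witness}.
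  \begin{enumerate}
  \item\label{it:equiv} If the free algebra $SX$ satisfies $\Sigma$, then $k_X$ is an equivalence.
  \item\label{it:extend} If $A$ is a strict $S$-algebra and $SA$ satisfies $\Sigma$, then $A=k^*\tilde A$ for some pseudo $T$-algebra $\tilde A$.
  \item\label{it:strict} If a pseudo $T$-algebra $\tilde A$ is strictifiable, then $k^*\tilde A$ is equivalent to a strict $S$-algebra satisfying $\Sigma$.
    The converse holds if all free $S$-algebras satisfy $\Sigma$.
  \end{enumerate}
\end{thm}
\begin{proof}
  For~\eqref{it:equiv}, choose witnesses on $SX$, and let $l\colon TX\to SX$ be the strict $T$-morphism with $l\eta_X=\eta^S_X$.
  Then $lk_X$ is a strict $S$-morphism fixing $\eta^S_X$, so $lk_X=1$.
  Also $k_Xl$ and $1_{TX}$ are strict $S$-morphisms with the same restriction along $\eta_X$, so they are isomorphic by Lemma~\ref{lem:ff}.

  For~\eqref{it:extend}, let $a_0\colon SA\to A$ be the structure map, construct $l\colon TA\to SA$ as above, and put $a=a_0l$.
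  This is a strict $S$-morphism with $a\eta_A=1$ and $ak_A=a_0$.
  Both $a\circ Ta$ and $a\mu_A$ are strict $S$-morphisms $T^2A\to A$ restricting to $a$ along $\eta_{TA}$.
  By Lemma~\ref{lem:ff} there is an invertible $S$-transformation $\Phi$ between them with $\Phi\eta_{TA}=1_a$.
  Take $\Phi_0=1$.

  The remaining axioms are equations between $S$-transformations out of free $T$-algebras, so by Lemma~\ref{lem:ff} they may be checked after restricting along $\eta$.
  We have $\Phi T\eta_A\circ\eta_A=\Phi\eta_{TA}\eta_A=1$, which gives~\eqref{eq:unit}.
  Along $\eta_{T^2A}$, the four 2-cells in~\eqref{eq:assoc} restrict, from left to right, to
  \[ \Phi,\qquad \Phi\eta_{TA}Ta=1,\qquad \Phi\eta_{TA}\mu_A=1,\qquad a\eta_A\Phi=\Phi. \]
  Thus $\tilde A=(A,a,\Phi,1)$ is a pseudoalgebra.
  The associativity constraint of $k^*\tilde A$ is the $S$-transformation $\Phi\circ k_{TA}\circ Sk_A$ out of the free algebra $S^2A$.
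  It restricts along $\eta^S_{SA}$ to $\Phi\eta_{TA}k_A=1$, so it is an identity.
  Hence $k^*\tilde A=A$.

  The first half of~\eqref{it:strict} follows from Lemma~\ref{lem:witness}.
  The second follows from Lemma~\ref{lem:witness}, part~\eqref{it:equiv} and Lemma~\ref{lem:restrict}.
\end{proof}

As a first application, we show that the arity $G$ used in \S\ref{sec:cat} was not special.
A 2-monad on $\Cat$ presented with finite discrete arities is strongly finitary~\cite{KL}, hence preserves bijective-on-objects functors, and so satisfies strictification by Power's theorem.

\begin{cor}\label{cor:arity}
  For any small category $C$ that is not discrete, some 2-monad on $\Cat$ presented using only the arities $\emptyset$ and $C$ fails to satisfy strictification.
  Moreover, no algorithm decides, from a finite presentation of a 2-monad on $\Cat$, whether it satisfies strictification.
\end{cor}
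\begin{proof}
  There are distinct functors $s,t\colon C\to E$ that agree on objects.
  Indeed, if $C$ has a morphism $c\to c'$ with $c\neq c'$, take $E=G$, let $s$ be constant, and let $t$ be the conjugate of $s$ by the family which is $g$ at $c'$ and $1$ elsewhere.
  Otherwise take $E=C$ and $s=1_C$, and let $t$ send each morphism to the identity of its object.

  Let $H$ be a group and $\gamma\in H$.
  Put $SX=X+E+H$, so that a strict algebra is a category $B$ with functors $E\to B$ and $H\to B$.
  Choose $\kappa$ so that $C$ is $\kappa$-presentable, and let $\Sigma$ consist of the implication with $D=\emptyset$, $P=C$, the given $s$ and $t$, and $\alpha=\gamma$.
  The resulting $T$ is presented with arities $\emptyset$ and $C$.
  Free $S$-algebras satisfy $\Sigma$, since $s\ne t$ in them.

  If $\gamma=1$, then every strict $S$-algebra satisfies $\Sigma$.
  As $S$ satisfies strictification by Power's theorem, so does $T$, by Theorem~\ref{thm:construction}\eqref{it:strict}.
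  If $\gamma\neq1$, make $H$ an $S$-algebra using the constant functor $E\to H$ and $1_H$.
  In any equivalent strict $S$-algebra $B$, the functor $E\to B$ is isomorphic to a constant one, so it identifies parallel morphisms and hence identifies $s$ with $t$.
  But $H\to B$ is faithful, so $B$ does not satisfy $\Sigma$.
  By Theorem~\ref{thm:construction}\eqref{it:extend} and~\eqref{it:strict}, $H$ underlies a non-strictifiable pseudo $T$-algebra.

  This proves the first assertion.
  For the second, take $C=E=G$, and let $H$ be a finitely presented group with unsolvable word problem~\cite[Chapter~12]{Rotman}.
  A finite presentation of $T$ can be written down from a word representing $\gamma$, and $T$ satisfies strictification just when $\gamma=1$.
\end{proof}

\section{Gaunt and inextensible objects}
\label{sec:bases}

We continue with a locally $\kappa$-presentable 2-category $\cK$.
The first of the following terms is borrowed from~\cite{BSP}.

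\begin{defn}
  An object $A$ of $\cK$ is \textbf{gaunt} if every invertible 2-cell into $A$ is an identity.
  It is \textbf{inextensible} if, whenever $i\colon A\to W$ and $r\colon W\to A$ satisfy $ri\cong1_A$, we also have $ir\cong1_W$.
\end{defn}

Let $\theta$ be the universal invertible 2-cell into $A$, between the two projections $A^{\bI}\to A$.
Every invertible 2-cell into $A$ has the form $\theta w$.

\begin{lem}\label{lem:gaunt}
  If there is an equivalence $e\colon A\to B$ such that $e\theta$ is an identity, then $A$ is equivalent to a gaunt object.
\end{lem}
\begin{proof}
  Let $q\colon A\to Q$ be the universal 1-cell for which $q\theta$ is an identity.
  It is an epimorphism, and it sends every invertible 2-cell into $A$ to an identity.
  Since $e$ factors through $q$, there are $n\colon Q\to A$ and $\beta\colon nq\cong1_A$.
  As $q\beta$ is an identity, $qnq=q$, and so $qn=1$.
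  Thus $q$ is an equivalence.
  Any invertible 2-cell $\gamma$ into $Q$ equals $q(n\gamma)$, and is therefore an identity.
\end{proof}

\begin{lem}\label{lem:small}
  If there are non-isomorphic parallel 1-cells into $W$, then there are such 1-cells with $\kappa$-presentable domain.
\end{lem}
\begin{proof}
  Suppose that any two 1-cells $X\to W$ are isomorphic whenever $X$ is $\kappa$-presentable.
  For such an $X$ the copower $\mathbb Z\otimes X$ is again $\kappa$-presentable, and a 1-cell from it to $W$ is a 1-cell $u\colon X\to W$ with an automorphism $\gamma$.
  An isomorphism $(u,\gamma)\cong(u,1)$ forces $\gamma=1$.
  So any two 1-cells $X\to W$ are \emph{uniquely} isomorphic.
  Any object $Y$ is a colimit of $\kappa$-presentable objects $X_i$, and then $\cK(Y,W)=\lim_i\cK(X_i,W)$.
  Given two 1-cells $Y\to W$, the unique isomorphisms between their restrictions are compatible, and assemble into an isomorphism between them.
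\end{proof}

\begin{thm}\label{thm:base}
  For an object $A$ of a locally $\kappa$-presentable 2-category $\cK$, the following are equivalent.
  \begin{enumerate}
  \item\label{it:all} For every 2-monad on $\cK$, every pseudoalgebra with underlying object $A$ is strictifiable.
  \item\label{it:kappa} The same holds for every $\kappa$-ary 2-monad on $\cK$.
  \item\label{it:trivial} $A$ is equivalent to a gaunt object, or is inextensible.
  \end{enumerate}
\end{thm}
\begin{proof}
  Assume~\eqref{it:trivial}, and let $a\colon TA\to A$ be the structure map of a pseudoalgebra.
  If $A$ is equivalent to a gaunt object, we transport the structure to that object, where its constraints must be identities.
  If $A$ is inextensible, then $a\eta_A\cong1$ implies that the pseudomorphism $a$ is an equivalence, so $A$ is equivalent to the strict algebra $TA$.
  This gives~\eqref{it:all}, which plainly implies~\eqref{it:kappa}.

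  Now assume~\eqref{it:kappa}, and suppose that $A$ is not inextensible.
  Choose $i\colon A\to W$ and $r\colon W\to A$ with $ir\not\cong1_W$.
  By Lemma~\ref{lem:small} there are non-isomorphic 1-cells $c_0,d_0\colon X\to W$ with $X$ $\kappa$-presentable.
  Consider the $\kappa$-ary 2-monad
  \[ SY=Y+A+X+X. \]
  Its strict algebras are objects $B$ with 1-cells $e_B\colon A\to B$ and $c_B,d_B\colon X\to B$.

  Let $\Sigma$ consist of a single implication, with $D=\bI\otimes X$ and $P=X+X$.
  We take $s$ to be the inclusion $X+X\to D\to SD$ of the two ends, $t=(c_{SD},d_{SD})$, and $\alpha=e_{SD}\theta$.
  A 1-cell $u\colon D\to B$ with $\hat us=\hat ut$ is just an isomorphism $c_B\cong d_B$.
  So $B$ satisfies $\Sigma$ precisely when
  \[ c_B\cong d_B\quad\Longrightarrow\quad e_B\theta\text{ is an identity.} \]
  The 1-cell $(i,i,c_0,d_0)\colon SA\to W$ shows that $c_{SA}\not\cong d_{SA}$.
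  Thus $SA$ satisfies $\Sigma$.

  Make $A$ a strict $S$-algebra by setting $e_A=1_A$ and $c_A=d_A=rc_0$.
  By Theorem~\ref{thm:construction}\eqref{it:extend}, it is the restriction of a pseudoalgebra for a $\kappa$-ary 2-monad, and this pseudoalgebra is strictifiable by assumption.
  By Theorem~\ref{thm:construction}\eqref{it:strict}, there is an equivalence $f\colon A\to B$ in $\PsAlg S$ with $B$ strict and satisfying $\Sigma$.
  The constraint of $f$ provides isomorphisms
  \[ e_B\cong f,\qquad c_B\cong fc_A=fd_A\cong d_B. \]
  So $e_B$ is an equivalence and $e_B\theta$ is an identity.
  By Lemma~\ref{lem:gaunt}, $A$ is equivalent to a gaunt object.
\end{proof}

\begin{cor}\label{cor:base}
  All $\kappa$-ary 2-monads on a locally $\kappa$-presentable 2-category satisfy strictification if and only if each of its objects is inextensible or equivalent to a gaunt one.
  In particular, if some 1-cell has a nonidentity automorphism, then some $\kappa$-ary 2-monad does not satisfy strictification.
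\end{cor}
\begin{proof}
  The first statement is immediate.
  Let $\gamma$ be a nonidentity automorphism of a 1-cell into $A$.
  Equivalences are faithful on 2-cells, so $A$ is not equivalent to a gaunt object.
  The first projection $A\times A\to A$ has a section, but is not an equivalence since it identifies $(1,\gamma)$ with $(1,1)$.
  So $A$ is not inextensible.
\end{proof}

Thus there are finitary counterexamples on groupoids, on $\Cat^X$ for any nonempty set $X$, and on $\Cat$-enriched graphs and 2-graphs.
The last case recovers the existence statement of~\cite{Shulman}.
In $\Cat$, a category with no nonidentity automorphisms has a gaunt skeleton.
Hence a small category underlies a non-strictifiable pseudoalgebra for some finitary 2-monad exactly when it has a nonidentity automorphism.

\begin{eg}
  Both alternatives in Theorem~\ref{thm:base}\eqref{it:trivial} are needed.
  In the 2-category of preorders, every object is equivalent to a poset, which is gaunt, but the one-point poset is not inextensible.
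  Now let $\cK$ consist of $G$-sets, with exactly one 2-cell between any two parallel maps.
  Every object of $\cK$ is inextensible.
  The gaunt objects are $\emptyset$ and $1$, and the regular $G$-set is equivalent to neither.

  All 2-monads on $\cK$ therefore satisfy strictification, as do all 2-monads on the locally discrete 2-category $\mathbf{Set}$.
  Yet in $\mathbf{Set}\times\cK$ the object $(1,G)$ is neither inextensible nor equivalent to a gaunt object.
  So this product carries a finitary counterexample, although its hom-categories are preorders.
\end{eg}

\section{Classes of strictifiable pseudoalgebras}
\label{sec:classes}

We return to $\cK=\Cat$ and $\kappa=\omega$.
Call a functor \textbf{iso-faithful} if it is injective on every automorphism group.
The obstruction found in Theorem~\ref{thm:cat} turns out to be the only one.

\begin{prop}\label{prop:criterion}
  Let $T$ be any 2-monad on $\Cat$.
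  A pseudo $T$-algebra is strictifiable if and only if it admits an iso-faithful pseudomorphism to a strict algebra.
\end{prop}
\begin{proof}
  Equivalences are iso-faithful.
  Conversely, let $f\colon A\to C$ be an iso-faithful pseudomorphism with $(C,c)$ strict.
  Let $A_1$ have as objects the triples $(x,z,\tau\colon fx\cong z)$, with morphisms taken from $A$.
  The projection $A_1\to A$ is an equivalence.
  Its composite with $f$ is isomorphic to the iso-faithful isofibration $\pi\colon A_1\to C$ sending $(x,z,\tau)$ to $z$.

  Call two objects of $A_1$ related if some isomorphism between them is sent by $\pi$ to an identity.
  Let $A_2$ be the full subcategory on a set of representatives for this equivalence relation.
  Then $A_2\simeq A$, and $\pi\colon A_2\to C$ is still an isofibration.
  Two lifts of one isomorphism, with the same domain, differ by an isomorphism lying over an identity.
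  This is an automorphism by the choice of $A_2$, and hence an identity by iso-faithfulness.
  So $\pi\colon A_2\to C$ is a discrete isofibration.

  Transport the structure of $A$ to $A_2$, so that $\pi$ becomes a pseudomorphism with constraint $\bar\pi\colon c\circ T\pi\cong\pi a$.
  Lift $\bar\pi^{-1}$ to an isomorphism $a\cong a'$, and transport the structure once more along this.
  For the resulting pseudoalgebra $(A_2,a',\Phi,\Phi_0)$, the constraint of $\pi$ is an identity.
  Then~\eqref{eq:mor} says that $\pi\Phi$ and $\pi\Phi_0$ are identities, and therefore so are $\Phi$ and $\Phi_0$.
\end{proof}

The \textbf{reduced product} of categories $(A_j)_{j\in J}$ over a filter $\cF$ on $J$ is
\[ \prod\nolimits_\cF A_j=\colim_{F\in\cF}\prod_{j\in F}A_j. \]
Ordinary products are the case $\cF=\{J\}$, where $J$ may be empty.
A finitary 2-monad $T$ preserves this filtered colimit, so there is a 2-natural comparison $T\prod_\cF A_j\to\prod_\cF TA_j$.
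It is compatible with units, multiplications and morphisms of finitary 2-monads.
Hence reduced products act 2-functorially on families of pseudoalgebras, preserve strictness, and commute with restriction.
For strict algebras they are computed by the displayed formula in $\Algs T$.

The next lemma adapts Mal'cev's characterization of quasivarieties~\cite{Malcev}, and its usual proof.

\begin{lem}\label{lem:malcev}
  Let $R$ be a finitary 2-monad on $\Cat$, and $\cD$ a class of strict $R$-algebras.
  Suppose that $\cD$ is closed under reduced products, and contains the domain of any iso-faithful strict morphism whose codomain it contains.
  Then $\cD$ is the class of all strict algebras satisfying some set of implications.
\end{lem}
\begin{proof}
  Let $D$ be a finitely presentable category, $\Gamma$ a finite set of pairs of morphisms of $RD$, and $\gamma$ an automorphism in $D$.
  Taking $P$ to be a sum of $\Gamma$ copies of the arrow category, we obtain an implication $(D,\Gamma,\gamma)$.
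  It says that if $\hat u$ identifies each pair in $\Gamma$, then $u(\gamma)=1$.
  Up to isomorphism there is only a set of these.
  Let $\Sigma$ consist of those satisfied by every member of $\cD$.

  Suppose that $(B,b)$ satisfies $\Sigma$, and let $\beta$ be a nonidentity automorphism in $B$.
  It suffices to find a strict morphism $w\colon B\to C$ with $C\in\cD$ and $w(\beta)\ne1$.
  For then the product of these morphisms over all $\beta$ is iso-faithful, and so $B\in\cD$.

  Write $B$ as a directed colimit of finitely presentable categories $D_i$, with coprojections $u_i$.
  Passing to a cofinal set of indices, we may suppose that $\beta$ comes from compatible automorphisms $\gamma_i$ in $D_i$.
  Let $J$ be the set of all $(i,\Gamma)$, where $\Gamma$ is a finite set of pairs of morphisms of $RD_i$ that are identified by $\hat u_i$.
  It is directed if we put $(i,\Gamma)\le(i',\Gamma')$ when $i\le i'$ and $RD_i\to RD_{i'}$ carries $\Gamma$ into $\Gamma'$.

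  For $j=(i,\Gamma)$, the implication $(D_i,\Gamma,\gamma_i)$ fails in $B$, hence in some $C_j\in\cD$.
  Choose $w_j\colon D_i\to C_j$ such that $\hat w_j$ identifies the pairs in $\Gamma$ and $w_j(\gamma_i)\ne1$.
  Let $(C,c)\in\cD$ be the reduced product of the $C_j$ over the filter generated by the sets $\{j'\mid j'\ge j\}$.
  For fixed $i$, the functors $D_i\to D_{i'}\to C_{j'}$, for $j'=(i',\Gamma')\ge(i,\emptyset)$, define a functor $D_i\to C$.
  These are compatible, and so induce $w\colon B\to C$.
  We have $w(\beta)\neq1$, since it is represented by a family of nonidentity morphisms.

  Finally, let $m$ be a morphism of $RB$.
  Since $R$ is finitary, for some $i$ there are morphisms $m_i$ of $RD_i$ and $n_i$ of $D_i$ with $Ru_i(m_i)=m$ and $u_i(n_i)=b(m)$.
  Then $j=(i,\{(m_i,\eta(n_i))\})$ lies in $J$.
  For all $j'\ge j$, the functor $\hat w_{j'}$ identifies the images of $m_i$ and $\eta(n_i)$.
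  The two resulting families represent $c(Rw(m))$ and $w(b(m))$.
  Hence $c\circ Rw=wb$, and $w$ is a strict morphism.
\end{proof}

Consider a span of pointwise equivalences between finitary 2-monads on $\Cat$:
\begin{equation}\label{eq:span}
  S\xleftarrow{\;q\;}R\xrightarrow{\;k\;}T.
\end{equation}
By Lemma~\ref{lem:restrict}, it makes $\PsAlg S$ and $\PsAlg T$ 2-equivalent.
We say that a pseudo $S$-algebra $A$ \textbf{corresponds} to a pseudo $T$-algebra $B$ if $q^*A\simeq k^*B$.

\begin{thm}\label{thm:classes}
  Let $S$ be a finitary 2-monad on $\Cat$, and $\cC$ a class of pseudo $S$-algebras.
  The following are equivalent.
  \begin{enumerate}
  \item\label{it:realized} There is a span~\eqref{eq:span} for which $\cC$ consists exactly of the pseudo $S$-algebras that correspond to strict $T$-algebras.
  \item\label{it:closed} The class $\cC$ contains the free algebras, is closed under reduced products, and contains the domain of any iso-faithful pseudomorphism whose codomain it contains.
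  \end{enumerate}
\end{thm}
\begin{proof}
  Assume~\eqref{it:realized}.
  The free algebras lie in $\cC$, since $q^*SX\simeq RX\simeq k^*TX$.
  If $q^*A_j\simeq k^*B_j$ with each $B_j$ strict, then $q^*\prod_\cF A_j\simeq k^*\prod_\cF B_j$, and $\prod_\cF B_j$ is strict.
  Next let $A'\to A$ be iso-faithful, where $A$ corresponds to a strict algebra $B$.
  By Lemma~\ref{lem:restrict}, $A'$ corresponds to a pseudo $T$-algebra with an iso-faithful pseudomorphism to $B$.
  That pseudoalgebra is strictifiable by Proposition~\ref{prop:criterion}, so $A'\in\cC$.

  Now assume~\eqref{it:closed}, and note that $\cC$ is then closed under equivalence.
  Let $q\colon R\to S$ be as in Proposition~\ref{prop:flexible}.
  Let $\cD$ be the class of strict $R$-algebras equivalent to $q^*A$ for some $A\in\cC$.
  Since $q^*$ is a 2-equivalence which preserves underlying functors and reduced products, $\cD$ satisfies the hypotheses of Lemma~\ref{lem:malcev}.
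  So it is defined by a set $\Sigma$ of implications, and Lemma~\ref{lem:witness} provides $k\colon R\to T$.
  Each $RX\simeq q^*SX$ lies in $\cD$, so $k$ is a pointwise equivalence by Theorem~\ref{thm:construction}\eqref{it:equiv}.

  The restrictions of strict $T$-algebras are exactly the members of $\cD$.
  Thus $A$ corresponds to a strict $T$-algebra just when $q^*A$ is equivalent to a member of $\cD$.
  If $A\in\cC$ this is so, because $q^*A$ is isomorphic to a strict $R$-algebra.
  Conversely, if it is so, then $q^*A\simeq q^*A_1$ for some $A_1\in\cC$.
  Hence $A\simeq A_1$, and $A\in\cC$.
\end{proof}

\begin{eg}
  Let $S$ be the 2-monad for strict monoidal categories, whose pseudoalgebras are unbiased monoidal categories.
  Let $\cC$ consist of those in which $\gamma\otimes1_y=1$ implies $\gamma=1$, for all automorphisms $\gamma$ and objects $y$.
  This condition holds in the free algebras $\sum_nX^n$, passes to reduced products, and is reflected by iso-faithful strong monoidal functors.
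  So there is a finitary 2-monad on $\Cat$ whose pseudoalgebras are monoidal categories, and whose strictifiable pseudoalgebras are exactly the members of $\cC$.
  Taking $y=\emptyset$ shows that the cartesian monoidal category of finite sets is not among them.
\end{eg}

\begin{rmk}
  In this example $S$ satisfies strictification, by Power's theorem, while a 2-monad joined to it by pointwise equivalences does not.
  Consequently no property of finitary 2-monads on $\Cat$ that is invariant under pointwise equivalence can characterize strictification.
\end{rmk}

\begin{rmk}
  Unlike Theorem~\ref{thm:base}, Theorem~\ref{thm:classes} is proved only over $\Cat$.
  The proof of Proposition~\ref{prop:criterion} chooses representatives of objects, which cannot be done in a general locally presentable base.
  We do not know a comparably simple description of the possible classes over such a base.
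\end{rmk}

\begin{thebibliography}{BKP89}

\bibitem[BKP89]{BKP}
R.~Blackwell, G.~M. Kelly, and A.~J. Power.
Two-dimensional monad theory.
\emph{J. Pure Appl. Algebra}, 59:1--41, 1989.

\bibitem[BSP21]{BSP}
C.~Barwick and C.~Schommer-Pries.
On the unicity of the theory of higher categories.
\emph{J. Amer. Math. Soc.}, 34:1011--1058, 2021.

\bibitem[Kel74]{KellyDoctrinal}
G.~M. Kelly.
Doctrinal adjunction.
In \emph{Category Seminar (Sydney, 1972/1973)}, Lecture Notes in Math. 420, pages 257--280. Springer, 1974.

\bibitem[Kel82]{KellyFinite}
G.~M. Kelly.
Structures defined by finite limits in the enriched context, I.
\emph{Cahiers Topologie G\'eom. Diff\'erentielle}, 23:3--42, 1982.

\bibitem[KL93]{KL}
G.~M. Kelly and S.~Lack.
Finite-product-preserving functors, Kan extensions, and strongly-finitary 2-monads.
\emph{Appl. Categ. Structures}, 1:85--94, 1993.

\bibitem[KP93]{KP}
G.~M. Kelly and A.~J. Power.
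Adjunctions whose counits are coequalizers, and presentations of finitary enriched monads.
\emph{J. Pure Appl. Algebra}, 89:163--179, 1993.

\bibitem[KT93]{KT}
M.~Korostenski and W.~Tholen.
Factorization systems as Eilenberg--Moore algebras.
\emph{J. Pure Appl. Algebra}, 85:57--72, 1993.

\bibitem[Lac02]{LackCodescent}
S.~Lack.
Codescent objects and coherence.
\emph{J. Pure Appl. Algebra}, 175:223--241, 2002.

\bibitem[Lac07]{LackHomotopy}
S.~Lack.
Homotopy-theoretic aspects of 2-monads.
\emph{J. Homotopy Relat. Struct.}, 2:229--260, 2007. arXiv:math/0607646.

\bibitem[Lac10]{Companion}
S.~Lack.
A 2-categories companion.
In \emph{Towards Higher Categories}, IMA Vol. Math. Appl. 152, pages 105--191. Springer, 2010. arXiv:math/0702535.

\bibitem[LWP22]{LWP}
R.~B.~B. Lucyshyn-Wright and J.~Parker.
Presentations and algebraic colimits of enriched monads for a subcategory of arities.
arXiv:2201.03466, 2022.

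\bibitem[Mal73]{Malcev}
A.~I. Mal'cev.
\emph{Algebraic Systems}.
Springer, 1973.

\bibitem[Pow89]{Power}
A.~J. Power.
A general coherence result.
\emph{J. Pure Appl. Algebra}, 57:165--173, 1989.

\bibitem[Rot95]{Rotman}
J.~J. Rotman.
\emph{An Introduction to the Theory of Groups}.
Springer, fourth edition, 1995.

\bibitem[Shu12]{Shulman}
M.~A. Shulman.
Not every pseudoalgebra is equivalent to a strict one.
\emph{Adv. Math.}, 229:2024--2041, 2012. arXiv:1005.1520.

\end{thebibliography}

\end{document}
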